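# A short self-contained proof of the extremal bound for $(12\cdots l)^t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geneson, Prasad and Tidor determined the formation width of $(12\cdots l)^t$ and deduced sharp bounds on its extremal function. Their deduction uses Nivasch's upper bound for formation-free sequences, the Agarwal–Sharir–Shor lower bound, and Klazar's sparsity lemma. We prove the whole theorem from the definitions, using one pigeonhole argument and one main induction for each of the two bounds.

## 1. Introduction

Write $|S|$ for the length of a sequence $S$ and $\|S\|$ for its number of distinct letters. We say that $S$ *contains* $u$ if some subsequence of $S$ is a one-to-one renaming of $u$. Otherwise $S$ *avoids* $u$. A sequence is *$l$-sparse* if equal letters are always at distance at least $l$. Let $\mathrm{Ex}(u,n)$ be the maximum length of a $\|u\|$-sparse sequence with $n$ letters that avoids $u$.

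An *$(r,s)$-formation* is a concatenation of $s$ permutations of the same $r$ letters. The *formation width* $\mathrm{fw}(u)$ is the least $s$ such that, for some $r$, every $(r,s)$-formation contains $u$.

We use the Ackermann hierarchy of [9]:
$$A_1(j)=2j,\qquad A_{i+1}(0)=1,\qquad A_{i+1}(j+1)=A_i(A_{i+1}(j)).$$
Each $A_i$ is strictly increasing, with $A_i(j)\ge 2j$ and $A_i(2)=4$. In particular $A_{i+1}(3)=A_i(4)$. Put $\alpha(n)=\min\{i:A_i(3)\ge n\}$. The other usual definitions change $\alpha$ by $O(1)$, which does not affect the following statement.

**Theorem** (Geneson–Prasad–Tidor [4]). *Fix $l\ge2$ and $t\ge 1$, and let $u=(12\cdots l)^t$. Then $\mathrm{fw}(u)=2t-1$. If $t\ge3$, then*
$$\mathrm{Ex}(u,n)=n\,2^{\frac{1}{(t-2)!}\alpha(n)^{t-2}\pm O(\alpha(n)^{t-3})}.$$

For $t=3$ this says that $\mathrm{Ex}(u,n)=\Theta(n2^{\alpha(n)})$.

### Previous proofs

In [4], the formation width is found by iterating the Erdős–Szekeres theorem. Geneson, Tian and Tung [5] refined that iteration to reduce the number of letters needed. Most of the difficulty, however, lies in three results that both papers quote.

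* **The upper bound for formation-free sequences.** This is due to Nivasch [9], building on [1, 6, 7]. Pettie [10, 11] gave another analysis. Both carry an error term that is a polynomial, of degree depending on $s$, in a function of the inverse Ackermann hierarchy. Nivasch starts from a separately proved polylogarithmic bound and works with a modified hierarchy, which must then be compared with the standard one.
* **The lower bound for Davenport–Schinzel sequences.** This is due to Agarwal, Sharir and Shor [1], and was simplified by Nivasch [9]. His construction combines substitution with shuffling, and its verification needs additional invariants describing how letters sit in blocks.
* **Klazar's sparsity lemma** [7], which reconciles the different sparsity conditions.

### What is new

The theorem is not new. The contribution is a short proof that assumes none of these results. It rests on three simplifications.

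1. **One induction hypothesis for all orders and levels (Lemma 2).** We allow an error factor $6^j$ on the range $m\le 6^{A_i(j)}$. Neither expression depends on $s$, and the step closes because $4\cdot6^j+2\le6^{j+1}$. The polylogarithmic base lemma, the polynomial error estimates and the modified hierarchy all disappear.
2. **One operation for the lower bound (Lemma 4).** We insert the letters of a lower-order sequence one at a time. This merges substitution and shuffling, and no invariant about positions within blocks is needed. The length is bounded directly by the standard hierarchy.
3. **No general sparsity lemma.** The upper bound keeps the original sparsity $l$ throughout, and uses it only for an alphabet of bounded size.

The underlying ideas are classical. The decomposition into local and global letters, the resulting recurrence, and cutting at first and last occurrences come from [1, 6, 9]. Indexing the induction by values of Ackermann's function follows Pettie [10, 11]. Our construction reorganizes those of [1, 9] and uses the parity mechanism explained in [10, §2].

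Lemma 1 is also known. It follows from a result of Bukh and Zhou [3] on common subsequences, and it appears in [5]. We prove it by Seidenberg's labelling [8], as is done for $t=2$ in [2].

### Conventions

An *interval* is a contiguous, possibly empty, subsequence. The *restriction* of $S$ to a set of letters is obtained by deleting all other letters. The *runs of a pair* of distinct letters are the maximal constant intervals of the restriction to that pair. If every pair has at most $2t-1$ runs, then the sequence avoids $u$. Logarithms are to base 2.

## 2. The formation width

**Lemma 1.** *If $r>(l-1)^{\binom{2t-1}{t}}$, then every $(r,2t-1)$-formation contains $u$.*

*Proof.* Suppose that the formation avoids $u$. For a letter $x$ and a choice $I$ of $t$ of the $2t-1$ permutations, let $d_I(x)$ be the greatest length of a common subsequence of these $t$ permutations that ends in $x$. Then $1\le d_I(x)\le l-1$.

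Of any two letters, one, say $x$, precedes the other, $y$, in at least $t$ of the permutations. Hence $d_I(x)<d_I(y)$ for some $I$. The $r$ vectors $(d_I(x))_I$ are therefore distinct, so $r\le(l-1)^{\binom{2t-1}{t}}$. ∎

Conversely, concatenate $s\le 2t-2$ permutations of any number of letters, alternately increasing and decreasing. Every pair has at most $s+1\le 2t-1$ runs, so this formation avoids $u$. Thus $\mathrm{fw}(u)=2t-1$.

## 3. The upper bound

Fix $t\ge3$, and fix $r$ as in Lemma 1. Call a sequence *$s$-free* if it contains no $(r,s)$-formation. A $1$-free sequence has fewer than $r$ letters, and a sequence avoiding $u$ is $(2t-1)$-free. We use one observation.

> $(*)$ Let $J$ be an interval of an $s$-free sequence. The restriction of $J$ to letters that also occur before $J$ is $(s-1)$-free. The same holds with "after". The restriction to letters that occur both before and after $J$ is $(s-2)$-free.

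Indeed, the outside occurrences extend a formation in $J$ by one permutation on each relevant side.

Put $\mu_2(i)=1$ and $\mu_3(i)=2$. For $s\ge4$, put
$$\mu_s(0)=36,\qquad \mu_s(i)=\mu_{s-2}(i)\,\mu_s(i-1)+2\mu_{s-1}(i)\quad(i\ge1).\tag{1}$$

**Lemma 2.** *Let $s\ge2$, $i\ge1$ and $j\ge0$. If $S=S_1\cdots S_m$ is $s$-free and $m\le6^{A_i(j)}$, then*
$$\sum_{p=1}^m\|S_p\|\le\mu_s(i)\bigl(\|S\|+6^jrm\bigr).$$

*Proof.* Call the left side the *weight*.

First let $s\in\{2,3\}$. By $(*)$, fewer than $r$ letters of $S_p$ occur before $S_p$ (if $s=2$), or on both sides of it (if $s=3$). Apart from these contributions, a letter is counted only in its first interval (if $s=2$), or its first and last (if $s=3$). So the weight is at most $(s-1)\|S\|+rm$, which suffices.

Now use lexicographic induction on $(i,j)$, for all $s$ at once. We may assume $s\ge4$. If $j=0$, then $m\le6$, and the weight is at most $6\|S\|\le\mu_s(i)\|S\|$.

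To pass from $j$ to $j+1$, put $w=6^{A_i(j)}$. We may assume $w<m\le6^{A_i(j+1)}$. Collect the $S_p$ into $b=\lceil m/w\rceil$ *groups*, each made of at most $w$ consecutive intervals. Note that $wb\le2m$.

Call a letter *global* if it occurs in more than one group. Let $G$ be the number of global letters, and let $X$ count the pairs (global letter, group containing it). We claim that
$$X\le\mu_s(i-1)\,(G+2rm).\tag{2}$$
If $i=1$, then $m\le36w$, so $b\le36$ and $X\le36G$. If $i\ge2$, observe that $X$ is the weight of the restriction of $S$ to the global letters, cut into the $b$ groups. Since $b\le m\le6^{A_{i-1}(A_i(j))}$, the case $(i-1,A_i(j))$ gives $X\le\mu_s(i-1)(G+wrb)$. This proves (2).

Split the letters of each group into four classes: those occurring in no other group, also in earlier groups only, also in later groups only, and on both sides. By $(*)$, the four restrictions of the group are respectively $s$-free, $(s-1)$-free, $(s-1)$-free and $(s-2)$-free. Summed over all groups, the sizes of the classes are $\|S\|-G$, $G$, $G$ and at most $X$.

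Each of these $4b$ restrictions is cut into at most $w$ intervals. Together they have $4m$ intervals, and their weights add up to the weight of $S$. Apply the case $(i,j)$ to each. Since $\mu_{s-2}(i),\mu_{s-1}(i)\le\mu_s(i)$, the weight of $S$ is at most
$$\mu_s(i)(\|S\|-G)+2\mu_{s-1}(i)\,G+\mu_{s-2}(i)\,X+4\mu_s(i)\,6^jrm.$$
By (2) and (1), this is at most
$$\mu_s(i)\bigl(\|S\|+(4\cdot6^j+2)rm\bigr)\le\mu_s(i)\bigl(\|S\|+6^{j+1}rm\bigr).\qquad∎$$

**Lemma 3.** *For fixed $k\ge1$, as $i\to\infty$,*
$$\log\mu_{2k+2}(i)=o(i^k),\qquad \log\mu_{2k+3}(i)=\frac{i^k}{k!}+O(i^{k-1}).$$

*Proof.* Put $Q_s(i)=\prod_{h=1}^i\mu_{s-2}(h)$. Dividing (1) by $Q_s(i)$ and telescoping gives
$$\mu_s(i)=Q_s(i)\left(36+2\sum_{h=1}^i\frac{\mu_{s-1}(h)}{Q_s(h)}\right).$$
For $k=1$ we have $\mu_4(i)=36+4i$ and $Q_5(i)=2^i$, so $\mu_5(i)=\Theta(2^i)$.

Let $k\ge2$ and use induction. For $s=2k+2$, we have $\log Q_s(i)=o(i^k)$, and the bracket is $2^{O(i^{k-1})}$. This gives the first estimate. For $s=2k+3$,
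$$\log Q_s(i)=\sum_{h=1}^i\left(\frac{h^{k-1}}{(k-1)!}+O(h^{k-2})\right)=\frac{i^k}{k!}+O(i^{k-1}).$$
By the first estimate, the $h$-th summand in the bracket is $2^{-(1/k!+o(1))h^k}$. So the bracket is bounded, which gives the second estimate. ∎

**Proof of the upper bound.** Let $i=\alpha(n)$. Call a sequence *admissible* if it is $l$-sparse, avoids $u$, and has at most $n$ letters. Intervals of admissible sequences are admissible. Let $c_s\ge1$ be the supremum of $|S|/\|S\|$ over nonempty admissible $s$-free sequences.

If $S$ is admissible and $1$-free, cut it into words of length $l$ and a shorter remainder. Each word has $l$ distinct letters, so no word appears $t$ times. There are at most $r^l$ possible words. Hence $|S|\le ltr^l$, and $c_1=O(1)$.

Now let $s\ge3$, and let $S$ be admissible and $s$-free. Delete the first and last occurrence of every letter. What remains consists of $m\le2\|S\|$ intervals $S_1,\dots,S_m$ of $S$, each $(s-2)$-free by $(*)$. Since $m\le2n\le6^{A_i(3)}$, Lemma 2 with $j=3$ gives
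$$|S|\le2\|S\|+c_{s-2}\sum_p\|S_p\|\le\bigl(2+c_{s-2}\,\mu_s(i)(1+432r)\bigr)\|S\|.$$
Thus $c_s=O(\mu_s(i)\,c_{s-2})$. By Lemmas 1 and 3,
$$\mathrm{Ex}(u,n)\le n\,c_{2t-1}=O\bigl(n\,\mu_3(i)\mu_5(i)\cdots\mu_{2t-1}(i)\bigr)\le n\,2^{\frac{i^{t-2}}{(t-2)!}+O(i^{t-3})}.\qquad∎$$

## 4. The lower bound

Write $F^{(d)}$ for the $d$-fold iterate of a function $F$.

**Lemma 4.** *For all $k\ge0$, $i\ge1$ and $j\ge4$, there is a nonempty sequence $S(k,i,j)$ such that:*

* (a) *it is a concatenation of blocks, each consisting of $j$ distinct letters;*
* (b) *every letter occurs at least $2^{\binom ik}$ times;*
* (c) *every pair has at most $2k+3$ runs;*
* (d) *its length is at most $A_i^{(3)}(j)$.*

*Proof.* If $k=0$ or $i=1$, take the two blocks $(1\,2\cdots j)(j\cdots2\,1)$. We now construct $S(k,i+1,j)$ for $k\ge1$, assuming the lemma for $i$ and all values of the other two parameters.

**Construction.** Let $U=S(k-1,i,j)$, and name its letters $1,\dots,g$ in order of first appearance. Let $U_h$ be its restriction to $\{1,\dots,h\}$. We build sequences $T_0,\dots,T_g$, where $T_h$ is a concatenation of $f_h\ge4$ *cells* and each cell is a one-to-one renaming of $U_h$.

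Let $T_0$ consist of four empty cells. Given $T_{h-1}$, put $f=f_{h-1}$ and $W=S(k,i,f)$. Obtain $T_h$ from $W$ as follows.

> Replace each block $y_1\cdots y_f$ of $W$ by a copy of $T_{h-1}$ on its own new alphabet. For each $p$, insert $y_p$ into the $p$-th cell of this copy in the role of the letter $h$, turning that cell from a renaming of $U_{h-1}$ into a renaming of $U_h$.

The cells of $T_h$ correspond, in order, to the terms of $W$. In particular $f_h=|W|\ge f\ge4$. Set $S(k,i+1,j)=T_g$.

**(a) and (b).** Every cell of $T_g$ is a renaming of $U$, which gives (a). Every letter of $T_h$ lies in at least $2^{\binom ik}$ cells. For letters of $W$ this is property (b) of $W$, and for the others it follows by induction on $h$. In $T_g$, a letter occurs at least $2^{\binom i{k-1}}$ times in each of its cells. Pascal's identity now gives (b).

**(c).** We show by induction on $h$ that every pair in $T_h$ has at most $2k+3$ runs. Two letters of $W$ have the same number of runs as in $W$. Two letters of one copy of $T_{h-1}$ have the same number as in that copy. Letters of different copies have two runs.

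It remains to consider a letter $x$ from a copy of $T_{h-1}$ and a letter $y$ from $W$. All occurrences of $x$ lie in that copy, and $y$ was inserted into at most one of its cells. If no cell contains both letters, their restriction has the form $y^*x^*y^*x^*y^*$, where $*$ denotes zero or more repetitions. This has at most $5\le2k+3$ runs.

Otherwise their restriction has the form
$$y^*\,x^*\,V\,x^*\,y^*,$$
where $V$ comes from the common cell. By property (c) of $U$, the word $V$ has at most $2k+1$ runs. It begins with $x$, because $y$ plays the role of $h$, the last letter of $U_h$ to make its first appearance. So $xVx$ has at most $2k+2$ runs. Its number of runs is odd, hence at most $2k+1$. The outer occurrences of $y$ add at most two more.

**(d).** Write $A=A_i$ and $B=A_{i+1}$. For integers $z,d\ge0$,
$$B(z+d)=A^{(d)}(B(z))\ge2^dB(z).$$
In particular, since $j\le B(j)$,
$$A^{(3)}(j)\le B(j+3).\tag{3}$$
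From $f_0=B(2)$ and $f_h\le A^{(3)}(f_{h-1})$ we get $f_h\le B(3h+2)$. Put $q=|U|$, so that $g\le q\le B(j+3)$. Then
$$|T_g|=qf_g\le2^qB(3q+2)\le B(8q)\le B(B(j+6))\le B^{(3)}(j).$$
The last step uses $j+6\le2^j\le B(j)$. ∎

**Proof of the lower bound.** Put $k=t-2$ and $i=\alpha(n)-4$. Take $n$ large enough that $i\ge1$ and $A_{i+2}(3)\ge2l+3$. Let $S=S(k,i,2l)$. By (d) and (3),
$$|S|\le A_{i+1}(2l+3)\le A_{i+1}(A_{i+2}(3))=A_{i+2}(4)=A_{i+3}(3)<n.$$
Concatenate $\lfloor n/\|S\|\rfloor$ copies of $S$ on disjoint alphabets. The result has between $n/2$ and $n$ letters, each occurring at least $2^{\binom ik}$ times. Every pair has at most $2k+3=2t-1$ runs.

Go through the blocks from left to right. From each block, delete the letters that appear among the last $l-1$ terms retained before that block. The resulting sequence is $l$-sparse, and more than half of each block survives. Append new letters, once each, until there are exactly $n$ letters. Every pair still has at most $2t-1$ runs, so the sequence avoids $u$. Therefore
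$$\mathrm{Ex}(u,n)\ge\frac n4\,2^{\binom{\alpha(n)-4}{t-2}}=n\,2^{\frac1{(t-2)!}\alpha(n)^{t-2}-O(\alpha(n)^{t-3})}.$$
This completes the proof of the Theorem. ∎

## Appendix: binary formations

The paper [4] also uses the Theorem to bound the width of binary formations. This consequence has a short proof by counting descents.

Let $c\ge2$, $I=1\cdots c$ and $D=c\cdots1$. Let $v=I^{e_1}D^{e_2}I^{e_3}\cdots$ have $q$ factors, all with positive exponents. Let $a$ and $b$ be the total exponents of $I$ and $D$. The result of [4] is
$$L\le\mathrm{fw}(v)\le2L-1,\qquad\text{where } L=(c-1)\min(a,b)+\max(a,b)+\lfloor q/2\rfloor.$$

It suffices to show that $L$ is the least exponent for which $I^L$ contains $v$. Then $(1\cdots r)^{L-1}$ avoids $v$ for every $r$, while $\mathrm{fw}(v)\le\mathrm{fw}(I^L)=2L-1$.

A renaming of the letters amounts to a linear order $\prec$ on them. For a given order, the least number of copies of $I$ needed is one more than the number of adjacent pairs $xy$ in $v$ with $x\succeq y$. Let $d\in\{1,\dots,c-1\}$ be the number of descents of $1,2,\dots,c,1$ under $\prec$. Then:

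* a factor $I^e$ has $de$ descents, less one if $c\succ1$;
* a factor $D^e$ has $(c-d)e$ descents, less one if $c\prec1$;
* each of the $q-1$ junctions between factors is a pair of equal letters.

The number of copies needed is therefore $da+(c-d)b+\lfloor q/2\rfloor$ if $c\succ1$, and $da+(c-d)b+\lceil q/2\rceil$ otherwise. This is always at least $L$. The orders $1\prec2\prec\dots\prec c$ and $1\prec c\prec\dots\prec2$ both have $c\succ1$, and they give $d=1$ and $d=c-1$. One of them attains $L$. ∎
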